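# The currents of the conformal radius of bounded type Siegel disks are uniform averages over the critical angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a degree $d\ge3$ and a bounded type rotation number. On the space of polynomials with a Siegel disk of this rotation number, let $T$ be the $dd^c$ of minus the logarithm of the conformal radius. We prove that the support of $T^k$ is the set where at least $k+1$ critical points lie on the boundary of the disk. Where there are exactly $k+1$, prescribing their relative internal angles defines an irreducible analytic set, and $T^k$ is the average of these sets for the Lebesgue measure on the angles. In particular, the Monge–Ampère measure $T^{d-2}$ is the Haar measure of the Zakeri torus. This answers a question of Buff, Chéritat and Roesch, and proves on these strata the formula that they conjectured.

## 1. Definitions and main result

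### 1.1. Statement

Fix $d\ge3$ and an irrational $\theta$, and let $n=d-1$ and $\rho=e^{2\pi i\theta}$. Except in Theorem 4, $\theta$ has bounded type. For $x\in\mathbb C^n-\{0\}$ let
$$P_x(z)=\rho\int_0^z(1-x_1u)\cdots(1-x_nu)\,du .$$
These are the polynomials of degree between $2$ and $d$ that fix $0$ with multiplier $\rho$, with labelled critical points $c_j=1/x_j$ (and $c_j=\infty$ if $x_j=0$). Since $P_{tx}(z)=P_x(tz)/t$, their linear conjugacy classes form the space $\mathbb P=\mathbb P^{n-1}(\mathbb C)$.

Let $\Delta_x$ be the Siegel disk of $P_x$ at $0$. Its *conformal radius* $\operatorname{rad}(P_x)$ is the number $r$ for which there is a conformal map $\phi_x:B(0,r)\to\Delta_x$ with $\phi_x(0)=0$ and $\phi_x'(0)=1$. This map satisfies $P_x(\phi_x(t))=\phi_x(\rho t)$. Put
$$G(x)=-\log\operatorname{rad}(P_x).$$
The function $G$ is continuous, plurisubharmonic (psh) and *log-homogeneous*, meaning that $G(tx)=G(x)+\log|t|$; see Section 2.1. With $dd^c=\frac i\pi\partial\bar\partial$, it defines a closed positive current $T=dd^cG$ of mass one on $\mathbb P$, whose powers $T^k$ are well defined.

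We rely on two known results. The first is due to Shishikura, and its uniform version to Zhang [Zh2].

**Theorem 1.** *There is $K=K(d,\theta)$ such that every $\partial\Delta_x$ is a $K$-quasicircle containing a critical point.*

Let $K_j\subset\mathbb P$ be the set where $c_j\in\partial\Delta$. Above $K_j$, define $w_j$ by
$$c_j=\phi_x\big(1/w_j(x)\big),$$
so that $w_j(tx)=t\,w_j(x)$ and $|w_j|=e^G$. Let $I_{\ge k}$ be the set of points that belong to at least $k$ of the $K_j$. For $J\subset\{1,\dots,n\}$ put
$$K_J=\bigcap_{j\in J}K_j,\qquad \Omega_J=\mathbb P-\bigcup_{j\notin J}K_j,\qquad \mathbb T_J=(S^1)^J/S^1 .$$
The class of $(w_j/|w_j|)_{j\in J}$ defines a map $\alpha_J:K_J\to\mathbb T_J$, which records the *relative internal angles* of these critical points. We denote by $d\zeta$ the Haar probability measure of $\mathbb T_J$. The *leaves* are the sets
$$L_{J,\zeta}=\alpha_J^{-1}(\zeta)\cap\Omega_J .$$
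When $J$ is the full set of indices we write $Z=K_J$ and $\alpha=\alpha_J$. The set $Z$ is the *Zakeri torus*.

The second result is due to Zakeri [Za] for $d=3$ and to Zhang [Zh1, Zh3] in general; see also [BCR, §2.1].

**Theorem 2.** *The map $\alpha$ is injective on $Z$.*

Buff, Chéritat and Roesch [BCR] proved that, among monic polynomials, the conformal radius reaches its maximum at a point of $Z$. Dudko, Luo and Zhang [DLZ] combined this with a priori bounds to prove Douady's conjecture for polynomials.

Section 4 of [BCR] proposes a structural explanation of this maximum principle. It asks for the supports of the currents $T^k$, and conjectures that they are averages of leaves with respect to Lebesgue measure. The support was known for $d=3$, by Chéritat [Ch]. To our knowledge, the formula was open even in that degree.

**Main Theorem.** *Let $\theta$ have bounded type, let $1\le k\le d-2$, and let $J$ have $k+1$ elements.*

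1. *The support of $T^k$ is $I_{\ge k+1}$.*
2. *Each leaf $L_{J,\zeta}$ is a non-empty irreducible analytic subset of $\Omega_J$ of codimension $k$. Its current of integration depends continuously on $\zeta$.*
3. *On $\Omega_J$,*
$$T^k=\int_{\mathbb T_J}[L_{J,\zeta}]\,d\zeta .$$

*In particular, $\alpha$ sends $T^{d-2}$ to the Haar measure.*

The sets $\Omega_J$ with $|J|=k+1$ cover $\mathbb P-I_{\ge k+2}$. The space $\Lambda$ of [BCR], which consists of monic polynomials with labelled critical points, is a finite unramified cover of $\{x_1\cdots x_n\ne0\}\subset\mathbb P$. So points 1 and 3 hold on $\Lambda$ too.

*Note.* For $d=3$, this theorem and [Za] settle the conjecture of [BCR]. For $d\ge4$ some parts remain open. We do not prove that the leaves are smooth, and we do not determine their topology or that of the supports. For $k<d-2$, we do not exclude that $T^k$ gives mass to $I_{\ge k+2}$.

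If each $w_j$ extended holomorphically, with $G=\max_j\log|w_j|$, point 3 would be a classical computation. The difficulty is that $w_j$ exists only on $K_j$, whose boundary is expected to be fractal. We replace holomorphic extensions by extensions of bounded Dirichlet energy.

### 1.2. Applications

The first application recovers the size of every cubic Siegel disk from the Zakeri curve. The formula is analogous to the Thouless formula of spectral theory, with the relative angle in the role of the integrated density of states.

**Corollary 3.**

(a) *For $d=3$, let $[1:y(\zeta)]$ be the point of $Z$ of angle $\zeta$. Then*
$$\log\operatorname{rad}(P_x)=\log\operatorname{rad}\big(\rho(z-z^2/2)\big)-\int\log|x_2-y(\zeta)x_1|\,d\zeta .$$

(b) *For any $d$, let $p(m)$ be the point of $Z$ at which $P^{m_j}(c_1)=c_j$ for $2\le j\le n$. The uniform probability on the points $p(m)$, $0\le m_j<N$, tends to $T^{d-2}$ as $N\to\infty$.*

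*Proof.* In (a), the difference of the two sides is harmonic on $\mathbb P^1$ and vanishes at $x=(0,1)$. For (b), $\alpha$ is a homeomorphism and the points $(\rho^{m_j})_j$ equidistribute. ∎

The second application concerns rotation numbers of unbounded type. It answers Questions 6 and 7 of [BCR] for almost every $\theta$, as far as the maximum of the conformal radius is concerned.

**Theorem 4.** *Assume that the partial quotients of $\theta$ satisfy $\log a_i=O(\sqrt i)$, as they do for almost every $\theta$. The Siegel disks are then Jordan domains [Zh3], so the definitions above make sense. The support of $T^k$ is contained in $I_{\ge k+1}$, and $\alpha$ sends $T^{d-2}$ to the Haar measure. Among monic polynomials, the conformal radius reaches its maximum at a point of $Z$.*

### 1.3. Credits

The idea of deducing the location of the maximum from the support of $T^{d-2}$ is Dujardin's, and is recorded in [BCR, §4]. Maximum principles for critical orbits in parameter space appear in [Zh3]. Relative angles serve as coordinates in the attracting case in [PT]. Identity (2) below is a form of the Bochner–Kodaira identity. Lemma 11 is in the spirit of Lyubich's transversality of hybrid classes [Ly]. For standard facts on currents we refer to [De, Chapter III].

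## 2. Proof of the main theorem

### 2.1. Preliminary results

Let $\Sigma=\{G=0\}$ and $\mathcal B=\{G<0\}$, with $G(0)=-\infty$. Let $\omega=dd^c\log\|x\|$ be the Fubini–Study form, which we use to measure masses.

**Lemma 5.** *The map $\phi_x$ extends to a $K'$-quasiconformal homeomorphism of $\mathbb C$, with $K'$ independent of $x$. The function $G$ is continuous, and $(x,t)\mapsto\phi_x(t)$ is continuous on $\Sigma\times\overline{\mathbb D}$.*

*Proof.* By homogeneity we may take $\|x\|=1$. Siegel's theorem gives $B(0,c)\subset\Delta_x$ with $c>0$ uniform.

Given $x_0$, choose $R$ such that $|P_x|>R$ on $|z|=R$ for all $x$ near $x_0$. The maximum of $|z|$ on the invariant set $\phi_x(\overline B(0,s))$ is continuous in $s$ and cannot equal $R$. Hence $\Delta_x\subset B(0,R)$, and by compactness $R$ can be taken uniform.

With Theorem 1, these two inclusions give the uniform extension. They also show that the maps $t\mapsto\phi_x(\operatorname{rad}(P_x)\,t)$ form a precompact family. As $x\to x_0$, any limit linearizes $P_{x_0}$ on a Jordan domain with a critical point on its boundary. That domain must be $\Delta_{x_0}$, which proves continuity. ∎

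Consequently $K_j$ is a compact subset of the chart $x_j=1$, and $w_j$ is continuous.

The coefficient of $t^{m+1}$ in $\phi_x(t)$ is a homogeneous polynomial $p_m(x)$ of degree $m$. We have $|p_m|\le Ce^{mG}$ and $G=\limsup\frac1m\log|p_m|$, so $G$ is psh. Moreover the function
$$u_j(x)=1-x_j\phi_x(1)$$
is holomorphic on $\mathcal B$ and continuous on $\overline{\mathcal B}$. For $x\in\Sigma$ and $|t|\le1$ we have $u_j(tx)=1-x_j\phi_x(t)$. Therefore $u_j$ vanishes exactly at the points of $\Sigma$ above $K_j$ where $w_j=1$.

**Lemma 6.** *In the chart $x_j=1$, the set $K_j$ is polynomially convex, and $1/w_j$ is a uniform limit of polynomials on $K_j$.*

*Proof.* Let $A$ be the closure of the polynomials in $C(K_j)$. For $t\in S^1$, let $\gamma(t)$ be the function $x\mapsto\phi_x(t/w_j(x))$. The map $\gamma:S^1\to C(K_j)$ is continuous, and $\gamma(\rho^m)$ is the polynomial $x\mapsto P_x^m(1)$. So $\gamma$ takes its values in $A$. Its first Fourier coefficient is $1/w_j$, which is therefore in $A$. Its coefficients of index $\le0$ vanish.

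Now let $x$ be in the polynomial hull of $K_j$. Evaluating $\gamma$ at $x$ gives a function $\gamma_x$, continuous on $\overline{\mathbb D}$ and holomorphic on $\mathbb D$, with
$$\gamma_x(0)=0,\qquad\gamma_x(1)=1,\qquad P_x(\gamma_x(t))=\gamma_x(\rho t).$$
The set $\gamma_x(\mathbb D)$ is open, connected, bounded and invariant, so it lies in $\Delta_x$. Hence the critical point $c_j=1$ belongs to $\overline{\Delta}_x$, that is, $x\in K_j$. ∎

**Lemma 7.** *For every closed positive current $\beta$ on $\mathbb P$, the support of $T^k\wedge\beta$ is contained in $I_{\ge k+1}$.*

*Proof.* We use induction on $k$. The case $k=0$ is Theorem 1.

Let $p\notin I_{\ge k+1}$, let $J$ be the set of indices $j$ with $p\in K_j$, and pick $j\in J$. As $|J|\le k$, the current $S=T^{k-1}\wedge\beta$ is supported in $K_j$ on the neighborhood $\Omega_J$ of $p$.

Choose polynomials $f_N\to1/w_j$ as in Lemma 6. For $N$ large, $\log|f_N|$ is pluriharmonic near $K_j$, and $G+\log|f_N|\to0$ uniformly on $K_j$. So on $\Omega_J$,
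$$T\wedge S=dd^c\big((G+\log|f_N|)S\big)\longrightarrow0 .\qquad∎$$

We now introduce the energy. Let $S$ be a closed positive current of bidimension $(1,1)$ on $\mathbb P$. Write $\langle S,\gamma\rangle=\int\gamma(v,iv)\,d\sigma(v)$, where $\sigma$ is a finite positive measure on the unit tangent bundle. For a complex $1$-form $a$, put $|a|^2=|a(v)|^2+|a(iv)|^2$, and let $\|a\|_E$ be the $L^2(\sigma)$ norm of $|a|$ above $E\subset\mathbb P$. Then
$$\Big|\int_E a\wedge a'\wedge S\Big|\le\|a\|_E\|a'\|_E .$$

By averaging over linear maps close to the identity, $G$ is a uniform limit of smooth log-homogeneous psh functions $\tilde G$. Put $\tilde T=dd^c\tilde G$ and $\tilde\Sigma=\{\tilde G=0\}$. The complex tangent spaces of $\tilde\Sigma$ project isomorphically to the tangent spaces of $\mathbb P$. For a function $s$ on $\tilde\Sigma$, let $\nabla s$ be the restriction of $ds$ to these spaces.

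We say that $s$ has *weight* $m$ if $s(e^{it}x)=e^{imt}s(x)$. On such functions, $\nabla$ is the Chern connection of $\mathcal O(m)$, whose curvature is $-2\pi im\tilde T$. If $s$ and $g$ are smooth of weights $m$ and $-m$, Stokes' formula gives
$$\int\nabla g\wedge\nabla s\wedge S=2\pi i\,m\int gs\;\tilde T\wedge S. \tag{1}$$
If $s$ is a homogeneous polynomial of degree $m$ and $g=\bar s$, this reads
$$\|\nabla s\|^2_{\mathbb P}=2\pi m\int|s|^2\,\tilde T\wedge S. \tag{2}$$

Let $F=\sum F_m$ be the homogeneous expansion of a function holomorphic near $\{\tilde G\le h/2\}$. Let $\mathcal E(F)^2=\sum|\nabla F_m|^2$; this is the mean of $|\nabla F|^2$ over the circle fibers of $\tilde\Sigma$. The measure $\tilde T\wedge S$ has the same mass as $S$, and $m\le e^{mh}/h$. So (2) and Parseval's formula give
$$\int\mathcal E(F)^2d\sigma\le\frac{\operatorname{mass}(S)}h\,\sup_{y\in\tilde\Sigma}\int_0^{2\pi}|F(e^{h/2+it}y)|^2\,dt. \tag{3}$$

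The next lemma is the key point. It extends the phase of $w_j$ with bounded energy, and with almost no energy above $K_j$.

**Lemma 8.** *Let $h_0=2^{-N}$ with $N\ge1$. For each $j$ there is a continuous function $s_j$ of weight $1$ on $\{|G|\le h_0/4\}$ with the following properties.*

(a) *$|s_j|\le1$, and $\big|s_j-w_j/|w_j|\big|\le Ch_0$ above $K_j$.*

(b) *If $|\tilde G-G|\le h_0/4$, then $s_j$ is smooth on $\tilde\Sigma$, and*
$$\|\nabla s_j\|_{\mathbb P}\le C,\qquad\|\nabla s_j\|_{K_j}\le C\sqrt{h_0}.$$

*The constant $C$ depends only on $d$, $\theta$ and the mass of $S$.*

*Proof.* In this proof $h$ ranges over the powers of $2$ in $[h_0,1]$. Let $D=\sum x_i\partial/\partial x_i$, fix an integer $p\ge4K'$, and put
$$B_h(x)=\Big(h\,\frac{Du_j}{u_j}(e^{-h}x)\Big)^p .$$
This function is holomorphic on $\{G<h\}$.

*Size of $B_h$.* Let $x\in\Sigma$. Using the extension of Lemma 5, define $b\in\overline{\mathbb D}$ by $c_j=\phi_x(1/b)$, with $b=0$ if $c_j=\infty$. Above $K_j$ we have $b=w_j(x)$. For real $a$ with $|a|\le3h/4$, and $\tau=e^{-h+a+it}$,
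$$B_h(e^{a+it}x)=\Big(\frac{h\tau\phi_x'(\tau)}{\phi_x(\tau)-c_j}\Big)^p .$$
By Koebe's theorem and quasisymmetry, $h|\phi_x'(\tau)|\asymp|\phi_x(\tau)-\phi_x(e^{it})|$. Moreover
$$\frac{|\tau-e^{it}|}{|\tau-1/b|}\asymp\frac{h\,|b|}{h+|e^{-it}-b|}.$$
A $K'$-quasiconformal map of $\mathbb C$ distorts ratios of distances by powers between $1/K'$ and $K'$, up to constants. Hence
$$|B_h(e^{a+it}x)|^2\le C\Big(\frac h{h+|e^{-it}-b|}\Big)^8, \tag{4}$$
and $|B_h(e^{a+it}x)|^2\ge1/C$ if $|b|\ge\frac12$ and $|e^{-it}-b|\le4h$. The integral of (4) in $t$ is $O(h)$, so (3) gives
$$\int\mathcal E(B_h)^2d\sigma\le C. \tag{5}$$

*Definition of $s_j$.* For $y=e^ax$ with $x\in\Sigma$ and $|a|\le h_0/4$, put
$$M(y)=1+\sum_hh^{-3}\!\int_0^{2\pi}\!|B_h(e^{it}y)|^2dt,\qquad s_j(y)=\frac1{M(y)}\sum_hh^{-3}\!\int_0^{2\pi}\!e^{-it}|B_h(e^{it}y)|^2dt .$$
Then $s_j$ has weight $1$ and $|s_j|\le1$.

Let $\delta=\max(h_0,1-|b|)$. We have $M\ge\delta^{-2}/C$. This is trivial if $|b|<\frac12$, and otherwise follows from the lower bound on $B_h$ at the scale $h\in[\delta,2\delta)$.

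For $q=1,2$, inequality (4) gives
$$\int_0^{2\pi}(\delta+|e^{-it}-b|)^q|B_h(e^{it}y)|^2dt\le
\begin{cases}Ch^{q+1}&\text{if }h\ge\delta,\\ C\delta^{q+1}(h/\delta)^8&\text{if }h<\delta.\end{cases} \tag{6}$$
In the second case we used that $|e^{-it}-b|\ge1-|b|=\delta$. With $q=1$ we obtain $|s_j-b|\le C\delta$. This proves (a), since $\delta=h_0$ above $K_j$.

*Energy of $s_j$.* Rotations preserve the complex tangent spaces of $\tilde\Sigma$, so
$$\nabla s_j(y)=\frac1{M(y)}\sum_hh^{-3}\int_0^{2\pi}\big(e^{-it}-s_j(y)\big)\,\nabla|B_h|^2(e^{it}y)\,dt .$$
We have $|e^{-it}-s_j|\le C(\delta+|e^{-it}-b|)$. The Cauchy–Schwarz inequality and (6) with $q=2$ give
$$|\nabla s_j|\le C\sum_{h\ge\delta}\Big(\frac\delta h\Big)^2\sqrt h\;\mathcal E(B_h)+C\sum_{h<\delta}\Big(\frac h\delta\Big)^{1/2}\sqrt h\;\mathcal E(B_h).$$
By (5), it follows that $\|\nabla s_j\|_{\mathbb P}\le C\sum_h\sqrt h\le C$. Above $K_j$ we have $\delta=h_0$, so
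$$\|\nabla s_j\|_{K_j}\le C\sum_h(h_0/h)^2\sqrt h\le C\sqrt{h_0}.\qquad∎$$

### 2.2. Proof

Fix $k$ and $J$ as in the Main Theorem, and let $l=n-1-k$ be the expected dimension of the leaves. We write $L_\zeta=L_{J,\zeta}$. A function $\chi$ on $\mathbb T_J$ is identified with $\chi\circ\alpha_J$. By Lemma 7, $T^k$ is supported in $K_J$ on $\Omega_J$, so $\chi T^k$ makes sense there.

**Step 1. The angles are uniformly distributed.**

**Proposition 9.**

(a) *Let $\beta$ be a closed positive current on $\mathbb P$, of bidimension $(k,k)$ and mass one, with support in $\Omega_J$. Then $T^k\wedge\beta$ is a probability measure on $K_J$, and $\alpha_J$ sends it to $d\zeta$.*

(b) *For every continuous $\chi$, the current $\chi T^k$ is closed on $\Omega_J$.*

*Proof.* Let $\chi=\prod_{j\in J}\zeta_j^{m_j}$ be a non-trivial character of $\mathbb T_J$, so that $\sum m_j=0$. Choose $i\in J$ with $m_i\ne0$, and put
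$$s=s_i^{m_i},\qquad g=\prod_{j\in J-\{i\}}s_j^{m_j},$$
where negative powers stand for powers of the conjugate. These functions have weights $m_i$ and $-m_i$. By Lemma 8, $gs=\chi+O(h_0)$ above $K_J$, both $\nabla s$ and $\nabla g$ have bounded norm, and
$$\|\nabla s\|_{K_i}+\|\nabla g\|_{K_{J-\{i\}}}\le C\sqrt{h_0}.$$

(a) By Lemma 7, $T^k\wedge\beta$ is carried by $K_J$. Take $S=T^{k-1}\wedge\beta$. At each point of its support, at least $k$ of the $k+1$ critical points indexed by $J$ are on $\partial\Delta$, again by Lemma 7. Hence
$$\operatorname{supp}S\subset K_i\cup K_{J-\{i\}} .$$
On each of these two sets, one factor of $\nabla g\wedge\nabla s$ has norm $O(\sqrt{h_0})$ and the other has bounded norm. So (1) gives
$$\Big|\int gs\;\tilde T\wedge S\Big|\le C\sqrt{h_0}.$$
Let $\tilde G\to G$ with $h_0$ fixed. Then $\tilde T\wedge S\to T^k\wedge\beta$, and $gs$, seen as a function on $\mathbb P$, converges uniformly. We get $\big|\int\chi\,T^k\wedge\beta\big|\le C\sqrt{h_0}$. Letting $h_0\to0$ shows that all non-trivial Fourier coefficients of the image measure vanish.

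(b) There is nothing to prove if $l=0$. Otherwise take $S=T^k\wedge\omega^{l-1}$. The smooth function $f=gs$ on $\mathbb P$ satisfies $\|df\|_{K_J}\le C\sqrt{h_0}$. By the Cauchy–Schwarz inequality, $d(fT^k)=df\wedge T^k$ tends to $0$ on $\Omega_J$ as $h_0\to0$. Since $fT^k\to\chi T^k$, this proves (b) for characters. The general case follows by density. ∎

If $l=0$, take for $\beta$ the current $[\mathbb P]$. Then $\alpha$ is surjective, hence a homeomorphism by Theorem 2, and points 2 and 3 of the Main Theorem follow. In Steps 2 and 3 we assume $l\ge1$.

**Step 2. The current is an average of analytic sets.**

We may assume that $J=\{1,\dots,k+1\}$. In the chart $x_1=1$, which contains $K_J$, let $\pi(x)=(x_{k+2},\dots,x_n)\in\mathbb C^l$. Let $Y_\epsilon$ be the closure of $\pi^{-1}(\epsilon)$ in $\mathbb P$. It is a linear subspace of dimension $k$, and $Y_0$ is the parameter space in degree $k+2$.

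For $\epsilon$ in a small ball $W$ centered at $0$, we have $Y_\epsilon\subset\Omega_J$, and $\alpha_J$ is injective on $K_J\cap Y_\epsilon$ by Lemma 11 below. It is also surjective, by Proposition 9(a) with $\beta=[Y_\epsilon]$. Let $g_\zeta(\epsilon)$ be the point of $K_J\cap Y_\epsilon$ with angles $\zeta$. By compactness it is continuous in $(\zeta,\epsilon)$.

Let $F$ be a polynomial on the chart and let $\chi$ be continuous. The map $\pi$ is proper on $K_J$. Slicing and Proposition 9(a) show that, over $W$, the current $\pi_*(F\chi T^k)$ is the function
$$\epsilon\longmapsto\int F\chi\;T^k\wedge[Y_\epsilon]=\int F(g_\zeta(\epsilon))\,\chi(\zeta)\,d\zeta. \tag{7}$$
By Proposition 9(b) it is $\bar\partial$-closed, hence holomorphic. Letting $\chi$ concentrate at a point, we see that each $g_\zeta$ is holomorphic. Thus, over $W$, the leaf $L_\zeta$ is a connected complex submanifold $\Gamma_\zeta=g_\zeta(W)$ of dimension $l$.

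Choose a neighborhood $\mathcal U$ of $Y_0$ with $\mathcal U\cap K_1\subset\pi^{-1}(W)$. Let $\beta_0$ be the form supported in $\mathcal U$ given by Lemma 10 below. Denote by $\mathcal S_\zeta$ the set of closed positive currents $S$ of bidimension $(l,l)$ on $\Omega_J$ that are supported in $L_\zeta$ and satisfy $\pi_*S=1$ over $W$.

*The set $\mathcal S_\zeta$ is not empty.* Let $\chi\ge0$ with $\int\chi\,d\zeta=1$. By Proposition 9, $\chi T^k$ is closed and $\int\chi T^k\wedge\beta_0=1$. By Lemma 10, these currents have locally bounded mass, uniformly in $\chi$. When the support of $\chi$ shrinks to $\zeta$, every limit belongs to $\mathcal S_\zeta$, by (7) with $F=1$.

*It has only one element.* Let $S\in\mathcal S_\zeta$. By the support theorem for closed currents, $S=[\Gamma_\zeta]$ over $W$. By Siu's theorem [Si], the set where $S$ has Lelong number at least $1$ is analytic, of dimension at most $l$. Let $V_\zeta$ be its irreducible component containing $\Gamma_\zeta$. Then $S-[V_\zeta]$ is closed and positive, and it vanishes on $\mathcal U$. By Lemma 10 it is zero.

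The set $V_\zeta$ does not depend on $S$, since it is the irreducible analytic subset of $\Omega_J$ of dimension $l$ that contains $\Gamma_\zeta$. So $\mathcal S_\zeta=\{[V_\zeta]\}$.

We have $\int[V_\zeta]\wedge\beta_0=1$, so the currents $[V_\zeta]$ have locally bounded mass. Their limits as $\zeta\to\zeta_0$ belong to $\mathcal S_{\zeta_0}$. Hence $\zeta\mapsto[V_\zeta]$ is continuous. The same compactness argument shows that the convergence $\chi T^k\to[V_\zeta]$ is uniform in $\zeta$. Summing over finer and finer partitions of unity of $\mathbb T_J$ gives
$$T^k=\int[V_\zeta]\,d\zeta\quad\text{on }\Omega_J. \tag{8}$$
By continuity and Lelong's lower bound on volumes, $\bigcup_\zeta V_\zeta$ is closed in $\Omega_J$. Since $V_\zeta\subset L_\zeta$, we obtain
$$L_\zeta\cap\operatorname{supp}T^k=V_\zeta. \tag{9}$$

**Step 3. The analytic set $V_\zeta$ is the whole leaf.**

Suppose that $p\in L_\zeta-V_\zeta$. For each $j\notin J$ there is an algebraic hypersurface through $p$ that avoids $K_j$. If $p_j=0$, take $\{x_j=0\}$. Otherwise take the level set through $p$ of a polynomial that separates $p$ from $K_j$, as provided by Lemma 6.

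Avoiding $K_j$ is an open condition. By Bertini's theorem we may therefore assume that these $l$ hypersurfaces intersect in a connected smooth variety $Y\subset\Omega_J$ of dimension $k$, containing $p$. The set $Y\cap V_\zeta$ is a compact analytic subset of an affine chart, so it is finite. Choose a homogeneous polynomial $Q$ that vanishes on it but not at $p$.

Let $E$ be the support of $T^k\wedge[Y]$. Approximating $[Y]$ by smooth closed positive forms shows that $E\subset Y\cap\operatorname{supp}T^k$. Let $\hat E\subset\Sigma$ be the set of points above $E$, and let $\hat p\in\Sigma$ be a point above $p$. We claim that
$$|F(\hat p)|\le\max_{\hat E}|F| \tag{10}$$
for every $F$ continuous on $\overline{\mathcal B}$ and holomorphic on $\mathcal B$.

- For a homogeneous polynomial $F$ of degree $m$, this is the domination principle on $Y$ [GZ]. It says that an inequality $\frac1m\log|F|\le G+\mathrm{const}$ on the support of the Monge–Ampère measure of $G|_Y$ holds on all of $Y$.
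- For a polynomial of degree $N$, apply this to the homogeneous parts of $F^r$. This gives $|F(\hat p)|^r\le(rN+1)\max_{\hat E}|F|^r$, and we let $r\to\infty$.
- The general case follows by dilation and Taylor expansion.

For $j\in J$, consider the function $x\mapsto u_j(x/w_j(\hat p))$ on $\overline{\mathcal B}$. Its zero set $N_j$ consists of the points of $\Sigma$ above $K_j$ where $w_j=w_j(\hat p)$. The set $\overline{\mathcal B}-N_j$ is star-shaped, so the function has a continuous logarithm $\ell_j$ on it.

Let $v_j=C-\ell_j$, with $C$ so large that $\operatorname{Re}v_j\ge1$. Then $v_j/(1+v_j)$ extends continuously to $N_j$ with the value $1$, and has modulus less than $1$ elsewhere. Let $\Psi$ be the product of these functions over $j\in J$.

A point of $\hat E$ at which $|\Psi|=1$ lies above $L_\zeta\cap Y\cap\operatorname{supp}T^k$. By (9), $Q$ vanishes there. Hence $Q\Psi^N\to0$ uniformly on $\hat E$ as $N\to\infty$. But the value of $Q\Psi^N$ at $\hat p$ is $Q(\hat p)\ne0$, which contradicts (10).

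So $V_\zeta=L_\zeta$. With (8), this proves points 2 and 3.

Finally, the support of $T^k$ contains all points with exactly $k+1$ critical points on $\partial\Delta$, by (9), or by Step 1 if $l=0$. It also contains the support of $T^{k'}$ for every $k'\ge k$. Hence it contains $I_{\ge k+1}$. Lemma 7 gives the opposite inclusion, and point 1 is proved. ∎

### 2.3. Proof of Theorem 4

We use the following uniform estimate from [Zh3].

*Fix $A>0$ and a degree. There are positive non-decreasing functions $\lambda,\eta$ on $(0,2]$, with $\eta(0^+)=0$, that have the following property. Let $\theta$ have bounded type, with $\log a_i\le A\sqrt i$ for all $i$. Let $P$ be a polynomial of the given degree with a Siegel disk at $0$ of rotation number $\theta$, whose boundary contains the critical point $1$. Then for $m\ne m'$,*
$$\lambda(|\rho^m-\rho^{m'}|)\le|P^m(1)-P^{m'}(1)|\le\eta(|\rho^m-\rho^{m'}|).$$

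Let $\theta_i$ be obtained from $\theta$ by replacing all partial quotients after the $i$-th by $1$. The estimate applies to all $\theta_i$ with the same $A$, and their Bruno sums are bounded. So the inclusions $B(0,c)\subset\Delta_x\subset B(0,R)$ in the proof of Lemma 5 hold uniformly in $i$.

The estimate then shows that the linearizing maps, rescaled to $\overline{\mathbb D}$, are equicontinuous and have injective limits. As in Lemma 5, if $x^i\to x$, the linearizing map for $(\theta_i,x^i)$ converges uniformly to the one for $(\theta,x)$. This has two consequences.

- The functions $G_{\theta_i}$ converge uniformly to $G_\theta$, so $T_{\theta_i}^k\to T_\theta^k$.
- If $x^i\in K_j$ for $\theta_i$ and $x^i\to x$, then $x\in K_j$ for $\theta$, and the values of $w_j$ converge.

Hence the inclusion of supports and the Haar property pass to the limit.

On the space of monic polynomials, $-\log\operatorname{rad}$ is continuous, psh and proper. Its minimum locus therefore meets the support of its Monge–Ampère measure, by Dujardin's lemma in [BCR, §4]. This proves the last assertion. ∎

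## 3. Auxiliary statements

We keep the notation $J$, $k$, $l\ge1$ and $Y_\epsilon$ of Step 2.

### 3.1. A bound on masses

**Lemma 10.** *For every neighborhood $\mathcal U$ of $Y_0$ there is a smooth closed positive form $\beta_0$ on $\mathbb P$, of bidegree $(l,l)$ and mass one, supported in $\mathcal U\cap\Omega_J$, with the following property. For each compact $E\subset\Omega_J$ there is $C_E$ such that every closed positive current $S$ of bidimension $(l,l)$ on $\Omega_J$ satisfies*
$$\int_ES\wedge\omega^l\le C_E\int S\wedge\beta_0 .$$

*Proof.* For $j\notin J$, let $\varphi_j$ be a smooth log-homogeneous psh function equal to $\log|x_j|$ near $K_j$. The form $\beta=\bigwedge_{j\notin J}dd^c\varphi_j$ has mass one and compact support in $\Omega_J$. Changing one of the $\varphi_j$ changes $\beta$ by the $dd^c$ of a form with compact support in $\Omega_J$. Hence $\int S\wedge\beta$ does not depend on the choices.

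First take for $\varphi_j$ a regularized maximum of $\log|x_j|$ and $\log(\eta\|x\|)$. For $\eta$ small, the resulting form $\beta_0$ is supported in $\mathcal U$.

Next let $p\in\Omega_J$ and $j\notin J$. If $p_j\ne0$, Lemma 6 gives a homogeneous polynomial $q$ of some degree $N$, with $|q|<|x_j|^N$ on $K_j$ and $|q(p)|>|p_j|^N$. If $p_j=0$, take $q=0$ and $N=1$. For $\eta$ small, the function
$$\psi=\tfrac1{2N}\log\big(|q|^2+\eta\|x\|^{2N}\big)$$
is smaller than $\log|x_j|$ on $K_j$ and larger at $p$, and $dd^c\psi$ is a Kähler form. Take for $\varphi_j$ a regularized maximum of $\psi$ and $\log|x_j|$. The resulting $\beta$ dominates a positive multiple of $\omega^l$ near $p$. Finitely many such neighborhoods cover $E$. ∎

### 3.2. Rigidity near a drop of degree

**Lemma 11.** *For $\epsilon$ small enough, $\alpha_J$ is injective on $K_J\cap Y_\epsilon$.*

*Proof.* For $\epsilon=0$ this is Theorem 2 in degree $D=k+2$. If the lemma fails, there are sequences of points $x\ne\tilde x$ in $K_J\cap Y_\epsilon$, with the same angles and with $\epsilon\to0$. After extraction, both sequences tend to the same point $p\in K_J\cap Y_0$.

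Let $t=\|x-\tilde x\|$ in the chart $x_1=1$. Multiply $\tilde x$ by a scalar $1+O(t)$, so that the product of its coordinates indexed by $J$ is the same as for $x$. The coordinates not indexed by $J$ then differ by $o(t)$. Write $P=P_x$ and $\tilde P=P_{\tilde x}$.

Fix a large $R$. Below, $C$ is independent of $R$, and all assertions hold far enough along the sequences. Our normalization gives
$$|\tilde P(z)-P(z)|\le Ct|z|^{D-1}\qquad\text{for }1\le|z|\le R^2 .$$
Let $V=B(0,R^D)$, and let $U$ and $\tilde U$ be the components containing $0$ of $P^{-1}(V)$ and $\tilde P^{-1}(V)$. The maps $P:U\to V$ and $\tilde P:\tilde U\to V$ are polynomial-like of degree $D$. Their critical points lie on the boundaries of their Siegel disks, so their filled Julia sets $\mathcal K$ and $\tilde{\mathcal K}$ are connected.

*A conjugacy outside $\mathcal K$.* In the region $|z|\asymp R$, which contains $\partial U$, the branch $g$ of $\tilde P^{-1}\circ P$ close to the identity satisfies $|g(z)-z|\le Ct$. Cutting off $g-\mathrm{id}$ in this region gives a diffeomorphism $H:\mathbb C-U\to\mathbb C-\tilde U$. It equals $g$ near $\partial U$ and the identity outside $V$, and its Beltrami coefficient is at most $Ct/R$.

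By successive pull-backs, $H$ extends to a homeomorphism $\mathbb C-\mathcal K\to\mathbb C-\tilde{\mathcal K}$ with the same bound. It conjugates $P$ on $U-\mathcal K$ to $\tilde P$.

*A conjugacy near $\mathcal K$.* Interpolate with a fixed cut-off between $P$ on $U$ and $P_p$ outside a larger disk. This straightens $P$ by a quasiconformal map tending to the identity, and the same holds for $\tilde P$.

The two straightened polynomials belong to $K_J\cap Y_0$. They have the same angles, because hybrid conjugacies are conformal on the Siegel disk. By Theorem 2 they coincide. We obtain a hybrid conjugacy $f$ from $P$ to $\tilde P$ that tends to the identity and sends $c_j$ to $\tilde c_j$ for $j\in J$.

*Gluing.* The map $f^{-1}\circ H$ commutes with $P$ and is close to the identity on a fundamental annulus. Inverse branches of $P$ contract the hyperbolic metric of $V-\mathcal K$, so this map moves points by a bounded hyperbolic distance. Hence $H$ extends continuously to $\mathcal K$ by $f$. By the gluing lemma of [DH, Chapter I], the extension is quasiconformal and $\bar\partial H=0$ almost everywhere on $\mathcal K$.

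Thus $H$ is a quasiconformal homeomorphism of $\mathbb C$ that fixes $0$, sends $c_j$ to $\tilde c_j$ for $j\in J$, and has Beltrami coefficient at most $Ct/R$. It follows that
$$|\tilde c_j/\tilde c_1-c_j/c_1|\le Ct/R\qquad\text{for }j\in J.$$
Hence $t\le Ct/R$, which is impossible for $R$ large. ∎

## 4. Open questions

The first two questions are what remains of the conjecture of [BCR].

1. For $1\le k<d-2$, does $T^k$ give zero mass to $I_{\ge k+2}$? This would extend point 3 of the Main Theorem to all of $\mathbb P$, and would show that $T$ is laminar everywhere.
2. Are the leaves smooth and homeomorphic to polydisks? Is there a homeomorphism of $\mathbb P$ sending each $K_j$ to $\{|x_j|=\max_i|x_i|\}$?

For a general Bruno number, the boundary of the Siegel disk may contain no critical point.

3. Can the phases $w_j$ still be defined on the Zakeri locus of [DLZ], so that $T^{d-2}$ is again the Haar measure?
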